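# A Short Proof of the Existence of the Entropies per Unit Length for Damped Hyperbolic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Collet and Eckmann on the damped hyperbolic equation on the line. The $\varepsilon$-entropy per unit length exists in the topology of $W^{1,\infty}$ and is $O(\log(1/\varepsilon))$ on the attractor, and the topological entropy per unit length exists. The latter is in fact zero. The proof uses a weighted gradient bound for differences of solutions, an explicit formula for joining covers, and the energy identity.

## 1. Introduction

This paper gives a new proof of the main results of Collet and Eckmann [CE3, Theorems 9.5 and 9.7] on the equation

$$\eta^2u_{tt}+u_t=u_{xx}+f(u),\qquad f(u)=u-u^3,\qquad x\in\mathbb R. \tag{1.1}$$

They take $\eta$ small. We allow $0<\eta\le1$, and call a constant *absolute* if it depends neither on $\eta$ nor on the solutions considered.

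The phase space $\mathcal H$ consists of the pairs $(u,v)$ for which

$$\sup_{\xi\in\mathbb R}\big(\|u\|_{H^2(\xi,\xi+1)}+\|v\|_{H^1(\xi,\xi+1)}\big)<\infty .$$

We write $\Phi^t$ for the flow of (1.1) on the pairs $(u,u_t)$. A nonempty set $\mathcal G\subset\mathcal H$ is called *admissible* if it is bounded, translation invariant, and satisfies $\Phi^t\mathcal G\subset\mathcal G$ for $t\ge0$. The attracting set of [CE3] is admissible, as are its images $\Phi^t\mathcal G$ and the attractor $\mathcal A=\bigcap_{t>0}\Phi^t\mathcal G$. We use no other property of it.

The question is how many balls are needed to cover such a set in the norm

$$\|(u,v)\|_I=\max\big(\|u\|_{L^\infty(I)},\ \|u'\|_{L^\infty(I)},\ \|v\|_{L^\infty(I)}\big)$$

when the interval $I$ is long. We show that the $\varepsilon$-entropy per unit length exists for every admissible set. It is at most $C\log(1/\varepsilon)$, with $C$ absolute, for $\mathcal A$ and for $\Phi^t\mathcal G$ with $t$ large. We also show that the topological entropy per unit length exists and vanishes.

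The proof in [CE3], like its parabolic predecessors [CE1, CE2], separates high and low momenta, interpolates the low ones by the Cartwright formula, and halves the radius of a cover repeatedly. Zelik [Z1, Z2] obtained entropy bounds in higher dimension, also by successive refinement of covers. We use instead one inequality: *the gradient of the difference of two bounded complete solutions is controlled by the past of that difference, in exponentially weighted sup norms.* Solutions can then be coded by their rounded values on a space-time lattice, with five choices per site. The long submultiplicativity argument of [CE3, Section 9.2] is replaced by a one-line formula.

Several ideas are borrowed. Determining a solution from nodal values goes back to Foias and Temam [FT]; for unbounded domains see [CT, CE2], and for elliptic equations see Gromov [G]. Counting lattice values one after another is a device of Kolmogorov and Tikhomirov [KT]. Leaving a corridor between two regions is standard in statistical mechanics [R]. The energy bounds of Section 2 follow Feireisl [F] and Gallay and Slijepčević [GS1, GS2]. For reaction-diffusion equations, the vanishing of the space-time entropy was shown by Zelik [Z3] in the gradient case and by Slijepčević [S] in the scalar case. We prove everything we need from these works.

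Section 2 contains the a priori bounds. The gradient inequality is derived in Sections 3 and 4, and the counting is done in Section 5. In Section 6 we join covers and prove the two main results, Theorems 6.2 and 6.3.

## 2. Energy functionals

In this section we collect three standard bounds. A solution is called *bounded* if $(u,u_t)(\cdot,t)$ stays in a ball of $\mathcal H$. Let $\mathcal E$ be the set of bounded solutions defined for all $t\in\mathbb R$, and let $\mathcal K$ be the set of their data $(u,u_t)(\cdot,0)$.

**Lemma 2.1.** *For a bounded solution, $u$, $u_x$ and $u_t$ are bounded and uniformly continuous in $(x,t)$. The bound and the modulus of continuity depend only on $\eta$ and on the ball.*

**Proof.** Let $g$ be one of the three functions. Then $g$, $g_x$ and $g_t$ are bounded in $L^2(J)$, uniformly in $t$ and in the unit interval $J$; for $u_{tt}$ this follows from (1.1). Hence $g$ is bounded and Hölder continuous in $x$. Hölder continuity in $t$ follows by applying $\sup_J|\gamma|^2\le C\|\gamma\|_{L^2(J)}\|\gamma\|_{H^1(J)}$ to $\gamma=g(\cdot,t)-g(\cdot,t')$. ∎

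By Arzelà–Ascoli, the solutions starting in an admissible set are therefore precompact in $C^1$ on every bounded rectangle.

The energy density $e=\frac12\eta^2u_t^2+\frac12u_x^2+\frac14(1-u^2)^2$ satisfies

$$e_t=(u_xu_t)_x-u_t^2. \tag{2.1}$$

**Lemma 2.2.** *There is an absolute constant $R\ge1$ such that $|u|\le R$ for all $u\in\mathcal E$.*

**Proof.** Let $D=e+\frac12\eta^2uu_t+\frac14u^2$. Then $\frac12u_x^2+\frac18u^2\le D\le C(1+u_t^2+u_x^2+u^4)$, and

$$D_t=\big(u_x(u_t+\tfrac12u)\big)_x-(1-\tfrac12\eta^2)u_t^2-\tfrac12u_x^2+\tfrac12(u^2-u^4).$$

Put $\varphi=\exp(-|x-\xi|/2)$ and $E(t)=\int\varphi D\,dx$. Integrate by parts and use $\frac12|u_x(u_t+\frac12u)|\le\frac14u_t^2+\frac38u_x^2+\frac18u^2$. This gives

$$E'\le\int\varphi\,\big(-\tfrac14u_t^2-\tfrac18u_x^2+\tfrac58u^2-\tfrac12u^4\big)\,dx\le C-cE,$$

with absolute constants $C,c>0$. Since $E$ is bounded on all of $\mathbb R$, it follows that $E\le C/c$. The Sobolev inequality on $[\xi,\xi+1]$ now bounds $|u(\xi,t)|$. ∎

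**Lemma 2.3.** *Let $\mathcal G$ be admissible and $I$ a bounded interval. There is a constant $C$ such that every solution starting in $\mathcal G$ satisfies*

$$\int_0^T\!\!\int_Iu_t^2\,dx\,dt\le C\sqrt T\qquad\text{for } T\ge1 .$$

**Proof.** With $\varphi=\exp(-\beta|x|)$, Eq. (2.1) gives

$$\frac{d}{dt}\int\varphi e\,dx\le-\frac12\int\varphi u_t^2\,dx+\frac{\beta^2}2\int\varphi u_x^2\,dx .$$

By Lemma 2.1, $e\ge0$ and $u_x$ are uniformly bounded, so $\int_0^T\!\int\varphi u_t^2\le C(\beta^{-1}+\beta T)$. Take $\beta=T^{-1/2}$. ∎

## 3. The linear evolution

In this section we bound the inverse of the operator

$$P=\eta^2\partial_t^2+\partial_t-\partial_x^2+\tfrac14 .$$

For $z=(x,t)$, let $|z|=|x|+|t|$. A *weight* is a function $\rho$ on $\mathbb R^2$ with $\inf\rho>0$ and

$$\rho(z')\le e^{|z-z'|/8}\rho(z)\qquad\text{for all }z,z' .$$

Given a weight and a time $s$, we set

$$\|g\|_s=\operatorname*{ess\,sup}_{x\in\mathbb R,\ t\le s}\frac{|g(x,t)|}{\rho(x,t)} .$$

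This is finite when $g$ is bounded. If $k$ is a measure supported in $\{t\ge0\}$, then

$$\|k*g\|_s\le\|g\|_s\int e^{|z|/8}\,d|k|(z). \tag{3.1}$$

**Lemma 3.1.** *For every weight and every $s$, the following hold.*

*i) If $w$ and $Pw$ are bounded on $\mathbb R^2$, then so is $w_x$, and $\|w_x\|_s\le5\|Pw\|_s$.*

*ii) If $v$ and $\eta^2v_t+v$ are bounded on $\mathbb R^2$, then $\|v\|_s\le2\|\eta^2v_t+v\|_s$.*

**Proof.** The retarded fundamental solution of the telegraph operator $P$ is

$$G(x,t)=\frac{e^{-t/(2\eta^2)}}{2\eta}\,I_0\Big(\frac{\sqrt{1-\eta^2}}{2\eta^2}\sqrt{t^2-\eta^2x^2}\Big)\,\mathbf 1_{\{t>\eta|x|\}},$$

where $I_0(y)=\sum_{n\ge0}(y/2)^{2n}/n!^2$. We use the classical formula [AS, §29.3]

$$\int_r^\infty e^{-qt}I_0\big(b\sqrt{t^2-r^2}\big)\,dt=\frac{e^{-r\sqrt{q^2-b^2}}}{\sqrt{q^2-b^2}}\qquad(q>b\ge0,\ r\ge0).$$

For $p\ge-\frac18$ it gives

$$\int_0^\infty e^{-pt}G(x,t)\,dt=\frac{e^{-\kappa|x|}}{2\kappa},\qquad\kappa=\sqrt{\eta^2p^2+p+\tfrac14}. \tag{3.2}$$

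The right side is the Green function of $\kappa^2-\partial_x^2$, which confirms that $PG=\delta$.

Now take $p=-\frac18$, so that $\kappa>\frac13$. By (3.2), $e^{|z|/8}G$ is integrable. Hence $w=(PG)*w=G*Pw$ for bounded $w$.

For each $t$, the function $G$ is even in $x$ and nonincreasing in $|x|$. Thus $G_x$ is a measure, and $|G_x|=-\operatorname{sign}(x)\,G_x$. Differentiating (3.2) in $x$, we find

$$\int e^{|z|/8}\,d|G_x|=\int_{\mathbb R}e^{|x|/8}\,\tfrac12e^{-\kappa|x|}\,dx=\frac1{\kappa-\frac18}<5 .$$

Since $w_x=G_x*Pw$, assertion i) follows from (3.1).

For ii), the function $v$ is the convolution in time of $\eta^2v_t+v$ with $\eta^{-2}e^{-t/\eta^2}\mathbf 1_{\{t>0\}}$. The integral of this kernel against $e^{t/8}$ is $(1-\eta^2/8)^{-1}<2$. ∎

## 4. Differences of solutions

We now apply Lemma 3.1 to $w=u-\tilde u$, where $u,\tilde u\in\mathcal E$.

**Proposition 4.1.** *There is an absolute constant $B\ge1$ such that, for every weight and every $s$,*

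$$\|w_x\|_s+\|w_t\|_s\le B\|w\|_s .$$

**Proof.** Let $F(u)=f(u)+u/4$, so that $Pu=F(u)$. Let $\Lambda$ bound $|f'|$, $|F'|$ and $|F''|$ on $[-R,R]$. Since $Pw=F(u)-F(\tilde u)$, Lemma 3.1 i) gives

$$\|w_x\|_s\le5\Lambda\|w\|_s .$$

Taking $\rho=1$ and comparing with the zero solution, we see that $|\tilde u_x|\le5\Lambda R$. Next,

$$Pw_x=F'(u)w_x+\big(F'(u)-F'(\tilde u)\big)\tilde u_x .$$

By Lemma 3.1 i) again, $w_{xx}$ is bounded and $\|w_{xx}\|_s\le25\Lambda^2(1+R)\|w\|_s$. Finally, $\eta^2w_{tt}+w_t=w_{xx}+f(u)-f(\tilde u)$, so Lemma 3.1 ii) bounds $\|w_t\|_s$ by an absolute multiple of $\|w\|_s$. ∎

Set $a=1/(8B)$ and $\Gamma=a\mathbb Z\times a\mathbb Z$. The next result says that the lattice values *strictly before* time $s$ control the solution up to and including time $s$.

**Proposition 4.2.** *If $|w|\le\rho$ at all points of $\Gamma$ with $t<s$, then $\|w\|_s\le4$.*

**Proof.** Let $S=\|w\|_s<\infty$, and let $z=(x,t)$ with $t\le s$. Choose $z'=(x',t')\in\Gamma$ with $t-a\le t'<t$ and $|x-x'|\le a$. On the segment from $z'$ to $z$ we have $\rho\le2\rho(z)$. By Proposition 4.1,

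$$|w(z)|\le|w(z')|+2a\cdot BS\cdot2\rho(z)\le\big(2+\tfrac12S\big)\rho(z).$$

Hence $S\le2+S/2$. ∎

## 5. Covering the complete solutions

For a set $\mathcal X$ of pairs, let $M_I(\mathcal X,\varepsilon)$ be the least number of closed balls of radius $\varepsilon$ in $W^{1,\infty}(I)\times L^\infty(I)$, with the norm $\|\cdot\|_I$, which cover $\mathcal X|_I$. We write $M_L$ when $I=[-L,L]$.

**Theorem 5.1.** *There is an absolute constant $C$ such that, for $L>0$ and $0<\varepsilon\le\frac12$,*

$$\log M_L(\mathcal K,\varepsilon)\le C\big(L+\log(1/\varepsilon)\big)\log(1/\varepsilon).$$

**Proof.** We use the weight

$$\rho(x,t)=\frac{\varepsilon}{4B}\exp\frac{(|x|-L)_++|t|}{8}.$$

The *code* of $u\in\mathcal E$ is the family of integers

$$c_z(u)=\Big\lfloor\frac{u(z)}{\rho(z)}+\frac12\Big\rfloor,\qquad z=(x,t)\in\Gamma,\quad t\le0 .$$

Let $r=8\log(8BR/\varepsilon)$. Outside the rectangle $|x|\le L+r$, $-r\le t\le0$ we have $\rho>2R$, so that $c_z(u)=0$ for every $u$. The rectangle contains $n\le(1+2(L+r)/a)(1+r/a)$ sites.

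Suppose that the codes of $u$ and $\tilde u$ agree on all rows $t<s$, where $s\le0$. Then $|w|\le\rho$ on these rows, and Proposition 4.2 gives $|w|\le4\rho$ on the row $t=s$. On that row the two codes therefore differ by at most $4$. So, once the earlier rows are given, each $c_z$ has at most five possible values. Reading the rows in order of increasing time, we find at most $5^n$ codes.

If $u$ and $\tilde u$ have the same code, Propositions 4.2 and 4.1 give $\|w\|_0\le4$ and $\|w_x\|_0+\|w_t\|_0\le4B$. Since $\rho=\varepsilon/(4B)$ on $[-L,L]\times\{0\}$, their data at time $0$ are within $\varepsilon$ in $\|\cdot\|_{[-L,L]}$. Choosing one solution for each code, we get $M_L(\mathcal K,\varepsilon)\le5^n$. ∎

## 6. The two entropies

### 6.1. Joining covers in $W^{1,\infty}$

To take the limit $L\to\infty$ we must join covers *without increasing the radius*. The centres on two intervals need not match, so we leave a corridor between the intervals and cover it more finely.

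**Lemma 6.1.** *If $\mathcal G$ is admissible, then for all $L,L',\varepsilon>0$,*

$$M_{L+L'+2}(\mathcal G,\varepsilon)\le M_L(\mathcal G,\varepsilon)\,M_{L'}(\mathcal G,\varepsilon)\,M_2(\mathcal G,\varepsilon/3).$$

**Proof.** By translation invariance we may work on $[-2-2L,\,2+2L']$. Take a ball of radius $\varepsilon$ on each of the intervals $[-2-2L,-2]$ and $[2,2+2L']$, and a ball of radius $\varepsilon/3$ on $[-2,2]$. It suffices to show that the pairs $(u,v)$ lying in all three balls lie in one ball of radius $\varepsilon$.

For the $v$-component we juxtapose the three centres. For the $u$-component, let the centres be $g_-$, $g_+$ and $g_0$. Define $g=g_\pm$ on the outer intervals, and

$$g(x)=g_0(x)+\frac{|x|}2\big(g_\pm(\pm2)-g_0(\pm2)\big)\qquad\text{for }0\le\pm x\le2 .$$

This function is continuous at $0$ and $\pm2$, and hence Lipschitz.

By symmetry we need only check $[0,2]$. Put $d=u-g_0$, $\beta=u(2)-g_+(2)$ and $\theta=x/2$. Then $|d|,|d'|\le\varepsilon/3$ and $|\beta|\le\varepsilon$, and

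$$u(x)-g(x)=\theta\beta+(1-\theta)d(2)+\big(d(x)-d(2)\big).$$

Therefore

$$|u-g|\le\theta\varepsilon+(1-\theta)\frac\varepsilon3+2(1-\theta)\frac\varepsilon3=\varepsilon,\qquad|u'-g'|\le\frac12\Big(\varepsilon+\frac\varepsilon3\Big)+\frac\varepsilon3=\varepsilon .\qquad∎$$

### 6.2. The $\varepsilon$-entropy per unit length

**Theorem 6.2.** *Let $\mathcal G$ be admissible.*

*i) For every $\varepsilon>0$, the limit*

$$H_\varepsilon(\mathcal G)=\lim_{L\to\infty}\frac1L\log M_L(\mathcal G,\varepsilon)$$

*exists and is finite.*

*ii) There is an absolute constant $C$ with the following property. For each $0<\varepsilon\le\frac12$ and all sufficiently large $t$,*

$$H_\varepsilon(\Phi^t\mathcal G)\le C\log(1/\varepsilon).$$

*In particular, this bound holds for the attractor $\mathcal A$, and for $\mathcal G$ itself if $\Phi^t\mathcal G=\mathcal G$ for $t\ge0$.*

**Proof.** The covering numbers are finite by Lemma 2.1. The function

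$$A(L)=\log M_{L-2}(\mathcal G,\varepsilon)+\log M_2(\mathcal G,\varepsilon/3),\qquad L>2,$$

is nondecreasing, and it is subadditive by Lemma 6.1. Thus $A(L)\le\lceil L/\ell\rceil A(\ell)$ for all $L,\ell>2$, so that $A(L)/L$ converges to its infimum. This proves i), together with the formula

$$H_\varepsilon(\mathcal G)=\inf_{L>0}\frac{\log M_L(\mathcal G,\varepsilon)+\log M_2(\mathcal G,\varepsilon/3)}{L+2}. \tag{6.1}$$

For ii), fix $L=2+\log(1/\varepsilon)$. We claim that for large $t$, every element of $\Phi^t\mathcal G$ is within $\varepsilon/6$ of an element of $\mathcal K$ in $\|\cdot\|_{[-L,L]}$.

Otherwise there are solutions $u_j$ starting in $\mathcal G$ and times $t_j\to\infty$ at which this fails. By Lemma 2.1, a subsequence of $u_j(x,t_j+t)$ converges in $C^1_{\rm loc}(\mathbb R^2)$. The limit solves (1.1), and it inherits the bound in $\mathcal H$ by weak lower semicontinuity. It therefore belongs to $\mathcal E$, which is a contradiction.

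For large $t$, both $M_L(\Phi^t\mathcal G,\varepsilon)$ and $M_2(\Phi^t\mathcal G,\varepsilon/3)$ are thus at most $M_L(\mathcal K,\varepsilon/6)$. Applying (6.1) to $\Phi^t\mathcal G$ and then Theorem 5.1, we obtain

$$H_\varepsilon(\Phi^t\mathcal G)\le\frac{2\log M_L(\mathcal K,\varepsilon/6)}{L+2}\le C\log(1/\varepsilon).$$

The last assertion follows since $\mathcal A\subset\Phi^t\mathcal G$. ∎

The same proof applies if the $v$-component is omitted from the norm.

**Remark.** In [CE3] the logarithmic bound is stated for the attracting set $\mathcal G$. It must be understood with $\Phi^t\mathcal G=\mathcal G$, since the proof of Theorem 8.1 there uses a cover of $\Phi^\tau\mathcal G$ as a cover of $\mathcal G$. Without such invariance the bound can fail. A ball of $\mathcal H$ contains, around its centre, all signed sums of disjoint bumps of width $O(\varepsilon)$ and maximal slope $3\varepsilon$. Any admissible set containing a ball therefore has $H_\varepsilon\ge c/\varepsilon$ for small $\varepsilon$.

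### 6.3. The topological entropy per unit length

We keep the definitions of [CE2, CE3]. Fix an admissible set $\mathcal G$, a bounded interval $I$ and a time step $\tau>0$, and let $T=n\tau$. Let $\mathcal U$ be a finite cover of $\mathcal G|_I$ by open sets of diameter at most $\varepsilon$ in $\|\cdot\|_I$.

Two elements of $\mathcal G$ are *$(\mathcal U,T)$-separated* if, for some $0\le k\le n$, no member of $\mathcal U$ contains both of their images under $\Phi^{k\tau}$. Let $N_{T,\tau}(\mathcal U)$ be the largest number of pairwise separated elements, and let $N_{I,T,\tau,\varepsilon}=\inf_{\mathcal U}N_{T,\tau}(\mathcal U)$.

For general dynamical systems, the growth rate of separation numbers at fixed $\varepsilon$ need not converge [JX]. Here we can compute it.

**Theorem 6.3.** *For all $I$, $\tau$ and $\varepsilon$ one has $\lim_{T\to\infty}T^{-1}\log N_{I,T,\tau,\varepsilon}=0$. Consequently, all three limits in*

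$$h=\lim_{\varepsilon\to0}\lim_{L\to\infty}\frac1L\lim_{T\to\infty}\frac1T\log N_{[-L,L],T,\tau,\varepsilon}$$

*exist, and $h$ is finite and independent of $\tau$. Its value is $0$.*

**Proof.** Cover $\mathcal G|_I$ by $K$ balls of radius $\varepsilon/4$, and let $\mathcal U$ consist of the concentric open balls of radius $\varepsilon/2$. Fix an integer $m\ge1$ and let $\ell=m\tau$.

There is a $\theta>0$ such that, for the solution with data $X\in\mathcal G$,

$$\int_0^\ell\!\!\int_Iu_t^2\,dx\,dt<\theta\quad\Longrightarrow\quad\sup_{0\le t\le\ell}\|\Phi^tX-X\|_I<\varepsilon/4. \tag{6.2}$$

Indeed, by Lemma 2.1, a sequence of counterexamples with $\theta\to0$ would have a limit point in $C^1(I\times[0,\ell])$. This limit would be independent of $t$, and yet its data would move by at least $\varepsilon/4$.

Consider the $J=\lfloor n/m\rfloor+1$ time blocks $[j\ell,(j+1)\ell)$, $0\le j<J$. For a given solution, call a block *active* if the integral of $u_t^2$ over $I$ and that block is at least $\theta$. By Lemma 2.3, for large $n$ there are at most $C'\sqrt J$ active blocks, where $C'$ depends neither on $n$ nor on the solution. By (6.2) and forward invariance, the solution stays in a single member of $\mathcal U$ during each inactive block.

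We can thus assign to each $X\in\mathcal G$ a word $(O_k)_{0\le k<Jm}$ in the alphabet $\mathcal U$, constant on each inactive block, such that $\Phi^{k\tau}X\in O_k$. Separated elements receive different words. A word is specified by the set of active blocks, one letter for each inactive block, and $m$ letters for each active block. Hence

$$1\le N_{I,T,\tau,\varepsilon}\le2^JK^JK^{mC'\sqrt J},$$

and so

$$\limsup_{T\to\infty}\frac1T\log N_{I,T,\tau,\varepsilon}\le\frac{\log(2K)}{m\tau}.$$

Since $K$ does not depend on $m$, we may let $m\to\infty$. ∎

### 6.4. Sampling function values

The last section of [CE3] asks for a sampling theorem which uses only values of the solution and none of its derivatives. For complete solutions, this is contained in Section 4.

**Corollary 6.4.** *Let $u,\tilde u\in\mathcal E$, $0<\varepsilon<1$ and $r=8\log(2R/\varepsilon)$. Assume that $|u-\tilde u|\le\varepsilon$ at the points of $\Gamma$ with $|x|\le L+r$ and $-r\le t<0$. Then the data of $u$ and $\tilde u$ at time $0$ differ by at most $4B\varepsilon$ in $\|\cdot\|_{[-L,L]}$.*

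**Proof.** Take $\rho=\varepsilon\exp\big(((|x|-L)_++|t|)/8\big)$. At the remaining points of $\Gamma$ with $t<0$ we have $\rho\ge2R\ge|u-\tilde u|$. Apply Propositions 4.2 and 4.1 with $s=0$. ∎

## References

[AS] Abramowitz, M. and Stegun, I.A.: *Handbook of Mathematical Functions*. National Bureau of Standards (1964).

[CE1] Collet, P. and Eckmann, J.-P.: Extensive properties of the complex Ginzburg–Landau equation. Commun. Math. Phys. **200**, 699–722 (1999).

[CE2] Collet, P. and Eckmann, J.-P.: The definition and measurement of the topological entropy per unit volume in parabolic PDEs. Nonlinearity **12**, 451–473 (1999).

[CE3] Collet, P. and Eckmann, J.-P.: Topological entropy and ε-entropy for damped hyperbolic equations. arXiv:math/9908080 (1999).

[CT] Collet, P. and Titi, E.S.: Determining nodes for extended dissipative systems. Nonlinearity **9** (1996).

[F] Feireisl, E.: Bounded, locally compact global attractors for semilinear damped wave equations on $\mathbb R^N$. Differ. Integral Equ. **9**, 1147–1156 (1996).

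[FT] Foias, C. and Temam, R.: Determination of the solutions of the Navier–Stokes equations by a set of nodal values. Math. Comp. **43**, 117–133 (1984).

[GS1] Gallay, Th. and Slijepčević, S.: Energy flow in formally gradient partial differential equations on unbounded domains. J. Dynam. Differential Equations **13**, 757–789 (2001).

[GS2] Gallay, Th. and Slijepčević, S.: Distribution of energy and convergence to equilibria in extended dissipative systems. arXiv:1212.1573 (2012).

[G] Gromov, M.: Topological invariants of dynamical systems and spaces of holomorphic maps I. Math. Phys. Anal. Geom. **2**, 323–415 (1999).

[JX] Just, W. and Xin, Y.: On the role of limsup in the definition of topological entropy via spanning or separation numbers. Part I: Basic examples. arXiv:1707.09052 (2017).

[KT] Kolmogorov, A.N. and Tikhomirov, V.M.: ε-entropy and ε-capacity of sets in functional spaces. Uspekhi Mat. Nauk **14**, 3–86 (1959).

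[R] Ruelle, D.: *Statistical Mechanics: Rigorous Results*. New York, Benjamin (1969).

[S] Slijepčević, S.: Entropy of scalar reaction-diffusion equations. Math. Bohem. **139**, 597–605 (2014).

[Z1] Zelik, S.V.: The attractor of a quasilinear hyperbolic equation with dissipation in $\mathbb R^n$: dimension and ε-entropy. Math. Notes **67**, 248–251 (2000).

[Z2] Zelik, S.V.: The attractor for a nonlinear hyperbolic equation in the unbounded domain. Discrete Contin. Dyn. Syst. **7**, 593–641 (2001).

[Z3] Zelik, S.V.: Formally gradient reaction-diffusion systems in $\mathbb R^n$ have zero spatio-temporal topological entropy. Discrete Contin. Dyn. Syst., Supplement (2003).
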